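# Entries of random Young tableaux and summation formulas with complex parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanski and Regev obtained a multivariate summation formula from the law of a first-column entry of the random tableau governed by a $z$-measure with Jack parameter $\theta$. For an arbitrary box and complex parameters, we show that the formula holds whenever its series converges and is not identically zero, and we find the exact domain of absolute convergence. We then replace the box by two further complex parameters. This gives a summation formula over all Young diagrams, whose domain of convergence depends on the arithmetic nature of $\theta$. We also find the asymptotics of the remainder in the box formula. Its constants come from a Gauss summation over a hook.

## §0. Introduction

Let $T$ be the random infinite standard tableau distributed according to a $z$-measure with Jack parameter $\theta>0$. Olshanski and Regev [OR], continuing [Re], turned the equality $\sum_n\mathcal P(T(i,j)=n)=1$ into a summation formula. Their Theorem 0.2 concerns the box $(k+1,1)$ and conjugate parameters $z$ and $z'=\bar z$, and they point out that other boxes can be handled likewise. Their proof needs the terms to be probabilities. We remove this restriction and show that the formula is a degenerate case of a larger one.

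Throughout, $\theta\in\mathbb C\setminus(-\infty,0]$. The content of a box $b=(i,j)$ is $c(b)=j-1-(i-1)\theta$. Put
$$
(x)_\lambda=\prod_{b\in\lambda}(x+c(b)),\qquad
\mathcal H(\lambda)=\prod_{b\in\lambda}(\operatorname{arm}b+\theta\operatorname{leg}b+1)(\operatorname{arm}b+\theta\operatorname{leg}b+\theta).
$$
For $z,z'\in\mathbb C$ put
$$
v(\lambda)=\frac{(z)_\lambda(z')_\lambda}{\mathcal H(\lambda)},\qquad s=z+z',\qquad t=\frac{zz'}\theta .
$$
Whenever we divide by a Pochhammer symbol $(x)_n$, we assume $x\ne0,-1,-2,\dots$.

Fix $k,l\ge0$ with $k+l\ge1$, and let $Q=\{0,\dots,k\}\times\{0,\dots,l\}$, ordered coordinatewise. For $a=(p,q)\in Q$ put
$$
c_a=q-p\theta,\qquad \gamma_a=\frac{(z+c_a)(z'+c_a)}\theta,\qquad E_a=t-\gamma_a=-\frac{c_a(s+c_a)}\theta .
$$
Let $H(k,l)$ be the set of diagrams not containing the box $(k+1,l+1)$, and let $\mathcal A\subset H(k,l)$ consist of those to which this box can be added. With
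$$
x_i=\mu_i-l+(k-i)\theta,\qquad y_j=\mu'_j-k+(l-j)\theta^{-1},
$$
the identity attached to this box is
$$
\sum_{\mu\in\mathcal A}\frac{\gamma_{(k,l)}\,|\mu|!}{(t)_{|\mu|+1}}\,v(\mu)\prod_{i=1}^k\frac{x_i}{x_i+\theta}\prod_{j=1}^l\frac{y_j}{y_j+\theta^{-1}}=1. \tag{0.1}
$$
If some $\gamma_a$ is zero, then every term vanishes.

**Theorem 0.1.** *Suppose that $\gamma_a\ne0$ for all $a\in Q$.*

(i) *If the series in* (0.1)*, summed by increasing $|\mu|$, converges, then* (0.1) *holds.*

(ii) *Let $k_0\le k$ and $l_0\le l$ be the largest integers such that $(z+c(b))(z'+c(b))\ne0$ throughout the first $k_0$ rows and the first $l_0$ columns of the quadrant. The series converges absolutely if and only if*
$$
\operatorname{Re}\gamma_a>\delta_a:=(p-1)(-1-p\operatorname{Re}\theta)_++(q-1)(-1-q\operatorname{Re}\theta^{-1})_+
$$
*for all nonzero $a=(p,q)\le(k_0,l_0)$.*

See 2.3 and 5.3. Here $x_+=\max(x,0)$, so $\delta_a=0$ when $\operatorname{Re}\theta\ge0$. The case $l=0$, $\theta>0$, $z'=\bar z$ is [OR, Theorem 0.2].

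For the next theorem let $\theta>0$, and let $\Lambda$ be the closure of $\mathbb Z+\mathbb Z\theta$. Take $z_1,z_2,z_3\in\mathbb C$ and $w\in\mathbb C\setminus\Lambda$, and put
$$
\tau=\frac{z_1z_2+z_1z_3+z_2z_3-w(z_1+z_2+z_3)+w^2}{\theta},
$$
$$
X=\operatorname{Re}(z_1+z_2+z_3-w),\qquad \tau_*=\frac{X^2/4+\eta}\theta .
$$
If $\theta$ is irrational, $\eta$ is given by
$$
\eta=\tfrac14\Big(\sum_i|\operatorname{Im}z_i|-|\operatorname{Im}w|\Big)_+^2 .
$$
If $\theta$ is rational with denominator $N$, then $\eta$ is the unique solution in $[-1/(4N^2),\infty)$ of
$$
\sinh^2(\pi N\sqrt\eta)+\sin^2\frac{\pi NX}2=\left|\frac{\prod_i\sin\pi Nz_i}{\sin\pi Nw}\right| .
$$

**Theorem 0.2.** *If $\operatorname{Re}\tau>\tau_*$, then*
$$
\sum_{\mu}\frac{|\mu|!}{(\tau)_{|\mu|+1}}\,
\frac{(z_1)_\mu(z_2)_\mu(z_3)_\mu(w+1-\theta)_\mu}{(w+1)_\mu(w-\theta)_\mu\,\mathcal H(\mu)}
=\frac{\theta w}{(w-z_1)(w-z_2)(w-z_3)} \tag{0.2}
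$$
*for $w\ne z_1,z_2,z_3$. The sum is over all Young diagrams and converges absolutely.*

*If $z_1,z_2,z_3\notin\Lambda$, the bound is sharp: absolute convergence fails for $\operatorname{Re}\tau<\tau_*$, and for rational $\theta$ it also fails for $\operatorname{Re}\tau=\tau_*$.*

See §3. The domain $\operatorname{Re}\tau>\tau_*$ is open and nonempty: take $z_1=z_2=z_3=x$ and $w=3x+\mathrm i$ with $x$ real and large. For irrational $\theta$, formula (0.1) is the termwise limit of (0.2), divided by its right side, when $z_3=k\theta-l$ and $w\to z_3$.

To describe the remainder in (0.1), put
$$
g_{kl}(x)=\frac{\prod_{i=1}^k\Gamma(i\theta-x)\prod_{j=1}^l\Gamma((j+x)/\theta)}{\prod_{i=1}^k\prod_{j=1}^l(x+j-i\theta)},\qquad
G_{kl}(z,z')=\frac{g_{kl}(0)\,g_{kl}(z+z')}{g_{kl}(z)\,g_{kl}(z')} .
$$

**Theorem 0.3.** *If $\theta>0$ and $\operatorname{Re}E_a<0$ for all nonzero $a\in Q$, then*
$$
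\sum_{\lambda\in H(k,l)}v(\lambda)=G_{kl}(z,z').
$$

See §4. Let $R_n$ be $1$ minus the sum of the terms of (0.1) with $|\mu|<n$. In the probabilistic case, $R_n=\mathcal P(T(k+1,l+1)>n)$. For $a=(p,q)\in Q$ put
$$
C_a=G_{pq}(-z-c_a,-z'-c_a)\,G_{k-p,l-q}(z+c_a,z'+c_a),\qquad K_a=\frac{\Gamma(t)}{\Gamma(E_a)}\,C_a .
$$
Let $U$ be the set of $(\theta,z,z')$ for which no two of the $\gamma_a$, $a\in Q$, differ by an integer.

**Theorem 0.4.** (i) *On $U$ there is a complete asymptotic expansion*
$$
R_n\sim\sum_{a\ne0}K_a\,n^{-\gamma_a}\big(1+b_{a,1}n^{-1}+b_{a,2}n^{-2}+\cdots\big).
$$

(ii) *Let $\theta>0$ and $z,z'\notin\mathbb Z+\mathbb Z\theta$, and put $\gamma_*=\min_{a\ne0}\operatorname{Re}\gamma_a$. Then, for some $\varepsilon>0$,*
$$
R_n=\sum_\gamma n^{-\gamma}P_\gamma(\log n)+O(n^{-\gamma_*-\varepsilon}),
$$
*where $\gamma$ runs over the distinct values $\gamma_a$, $a\ne0$, with real part $\gamma_*$. Let $M=\{a\ne0:\gamma_a=\gamma\}$ and $r=|M|$. The polynomial $P_\gamma$ has degree exactly $r-1$. For any $a\in M$ its leading coefficient is*
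$$
\frac1{(r-1)!}\lim K_a\prod_{a'\in M\setminus\{a\}}(\gamma_{a'}-\gamma_a), \tag{0.3}
$$
*the limit being taken from $U$. For these parameters the series in* (0.1) *converges only if it converges absolutely.*

See 5.4. For instance, let $\theta=1$, $z'=\bar z$, $z\ne0$ and $|s|<1$. Then $g_{kk}(x)=\pm(\pi/\sin\pi x)^k$, and (0.3) gives
$$
\mathcal P(T(k+1,k+1)>n)\sim\Gamma(t)\left(\frac{s\,|\sin\pi z|^2}{\pi\sin\pi s}\right)^k\frac{(\log n)^{k-1}}{(k-1)!}\,n^{-t}.
$$

We now indicate the closest earlier work. The algebra behind (0.1) and (0.2) is a variation on Kerov's construction of the $z$-measures [Ke].

When $k=0$ or $l=0$, the generating series of $v$ over $H(k,l)$ is a Jack hypergeometric function; cf. [BO]. In that case Theorem 0.3 is known [Ma, Ya], and the differential equations and connection coefficients of the associated Selberg integrals were found by Mimachi [Mi] and by Forrester and Rains [FR]. From [FR] we take the device of computing a connection coefficient where its exponent dominates.

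Hypergeometric series over hooks and their Euler transformation appear in [DL]. The differential equation of §5 is that of Belavin, Polyakov and Zamolodchikov [BPZ]. We derive it by the method of Dotsenko and Fateev [DF], who also computed connection coefficients for their integrals. Radii of convergence of related sums over diagrams are studied in [LF].

Two questions remain open here. We do not treat $\operatorname{Re}\tau=\tau_*$ for irrational $\theta$. Also, apart from the cases covered by Theorem 0.4, we do not decide when the series converge conditionally.

## §1. The general formalism

### 1.1. Transition probabilities

For a box $b$ that can be added to $\mu$, let $\mathsf p(\mu,b)$ be the Plancherel transition probability, denoted $p_\infty$ in [OR]. By [OR, (2.1.2), (2.3.3)], for $b=(k+1,l+1)$ it equals the product over $i$ and $j$ in (0.1). We use two known identities:
$$
\mathcal K_\mu(w):=\sum_b\frac{\mathsf p(\mu,b)}{w+c(b)}=\frac1w\,\frac{(w)_\mu(w+1-\theta)_\mu}{(w+1)_\mu(w-\theta)_\mu}, \tag{1.1.1}
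$$
$$
\sum_{\mu\cup b=\lambda}\frac{\mathsf p(\mu,b)}{\mathcal H(\mu)}=\frac{\theta|\lambda|}{\mathcal H(\lambda)} . \tag{1.1.2}
$$
The first is [Ke, (2.1) and Lemma 7.2], with the product over corners written as a product over boxes. The second is the hook formula [Ke, Corollary 6.10]. Both are rational in $\theta$, so they hold for complex $\theta$.

A box of content $c$ contributes the factor $1+\theta/((w+c+1)(w+c-\theta))$ to (1.1.1). Expansion at $w=\infty$ therefore gives
$$
\sum_b\mathsf p(\mu,b)=1,\qquad\sum_b\mathsf p(\mu,b)c(b)=0,\qquad\sum_b\mathsf p(\mu,b)c(b)^2=\theta|\mu| . \tag{1.1.3}
$$

### 1.2. Telescoping

**Lemma 1.2.1.** *For a function $f$ on boxes and a number $\tau$, put*
$$
v_f(\lambda)=\frac{\prod_{b\in\lambda}f(b)}{\mathcal H(\lambda)},\qquad r_n=\frac{n!}{(\tau)_n}\sum_{|\lambda|=n}v_f(\lambda).
$$
*Then $r_0=1$ and*
$$
r_n-r_{n+1}=\frac{n!}{\theta\,(\tau)_{n+1}}\sum_{|\mu|=n}v_f(\mu)\Big[\theta(\tau+n)-\sum_b\mathsf p(\mu,b)f(b)\Big].
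$$

*Proof.* By (1.1.2),
$$
\theta(n+1)\sum_{|\lambda|=n+1}v_f(\lambda)=\sum_{|\mu|=n}v_f(\mu)\sum_b\mathsf p(\mu,b)f(b).
$$
Substitute this in the definition of $r_{n+1}$. ∎

We evaluate the bracket by (1.1.3) in three cases.

For $f=(z+c)(z'+c)$ and $\tau=t$ it vanishes. This gives Kerov's formula
$$
\sum_{|\lambda|=n}v(\lambda)=\frac{(t)_n}{n!}. \tag{1.2.1}
$$

Now change this $f$ to $0$ at the single box $b_0=(k+1,l+1)$. The bracket becomes $\theta\gamma_{(k,l)}\mathsf p(\mu,b_0)$ on $\mathcal A$ and $0$ elsewhere. Hence
$$
R_n=\frac{n!}{(t)_n}\sum_{\lambda\in H(k,l),\ |\lambda|=n}v(\lambda). \tag{1.2.2}
$$

Finally, with $\tau$ as in Theorem 0.2, take
$$
f=\frac{\prod_i(z_i+c)}{w+c}=c^2+(z_1+z_2+z_3-w)c+\theta\tau-\frac{\prod_i(w-z_i)}{w+c}.
$$
The bracket is $\mathcal K_\mu(w)\prod_i(w-z_i)$, so
$$
\frac{\prod_i(w-z_i)}{\theta w}\sum_{|\mu|<n}\frac{|\mu|!}{(\tau)_{|\mu|+1}}\,v_f(\mu)\,w\mathcal K_\mu(w)=1-r_n . \tag{1.2.3}
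$$
By (1.1.1), the summands are those of (0.2).

If $\theta$ is irrational, $(z_1,z_2,z_3)=(z,z',k\theta-l)$ and $w\to z_3$, then $\tau\to t$ and $v_f$ tends to the restriction of $v$ to $H(k,l)$. Also $(w-z_3)\mathcal K_\mu(w)$ tends to $\mathsf p(\mu,b_0)$ on $\mathcal A$ and to $0$ elsewhere. This is the limit mentioned in §0.

## §2. The case of a box

We write $\asymp$ when a ratio lies between two positive constants depending only on the parameters.

### 2.1. A product formula

Let $S(k,l)$ consist of the diagrams in $H(k,l)$ that contain the $k\times l$ rectangle $\square$. Then $H(k,l)$ is the disjoint union of the *strata* $S(k-r,l-r)$, $0\le r\le\min(k,l)$.

A diagram $\lambda\in S(k,l)$ is given by two partitions, $\alpha_i=\lambda_i-l$ for $i\le k$ and $\beta_j=\lambda'_j-k$ for $j\le l$. Define $x_i,y_j$ as in §0. A box $(i,j)\in\square$ has $\operatorname{arm}+\theta\operatorname{leg}=x_i+\theta y_j$. The other hooks are those of $\alpha$ and of the transpose of $\beta$. Writing the parameters of $v$ as subscripts, we get
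$$
v(\lambda)=\frac{(z)_\square(z')_\square\;v_{z+l,\,z'+l,\,\theta}(\alpha)\;v_{k-z/\theta,\,k-z'/\theta,\,1/\theta}(\beta)}{\prod_{i,j}(x_i+\theta y_j+1)(x_i+\theta y_j+\theta)} . \tag{2.1.1}
$$
By [OR, (2.1.6), (2.1.7)],
$$
v_{z,z',\theta}(\alpha)=\prod_{i=1}^k\frac{\Gamma(\theta)\,(z-(i-1)\theta)_{\alpha_i}(z'-(i-1)\theta)_{\alpha_i}}{\Gamma(x_i+1)\Gamma(x_i+\theta)}
\prod_{i<j}\frac{(x_i-x_j)\Gamma(x_i-x_j+\theta)}{\Gamma(x_i-x_j+1-\theta)} . \tag{2.1.2}
$$

Put $\rho=s+2c_{(k,l)}+\theta-1$, and let $\Omega(\lambda)$ be the absolute value of
$$
\frac{\prod_i(1+\alpha_i)^{\rho}\prod_j(1+\beta_j)^{-\rho/\theta}\prod_{i<j}(1+\alpha_i-\alpha_j)^{2\theta}\prod_{i<j}(1+\beta_i-\beta_j)^{2/\theta}}{\prod_{i,j}(1+\alpha_i+\beta_j)^2}.
$$
Each factor of (2.1.2) depends on one nonnegative integer. By Stirling's formula, it either vanishes eventually or is asymptotic to a nonzero multiple of the corresponding power above. Also $|x+\theta y|\asymp x+y$ for $x,y\ge0$. Therefore
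$$
|v(\lambda)|\asymp\Omega(\lambda)\quad\text{on }\{\lambda\in S(k,l):v(\lambda)\ne0\}. \tag{2.1.3}
$$
The upper bound is locally uniform in $(\theta,z,z')$.

### 2.2. Power counting

We use the power counting method of Weinberg [We]. Call the $m=k+l$ numbers $\alpha_i-\alpha_{i+1}$ and $\beta_j-\beta_{j+1}$ the row and column *gaps*, where $\alpha_{k+1}=\beta_{l+1}=0$. They range independently over the nonnegative integers.

Divide $S(k,l)$ into cells by fixing, for each gap $d$, the integer $j$ with $2^j\le1+d<2^{j+1}$. Order these integers as $j_1\ge\dots\ge j_m\ge j_{m+1}=0$, and let $S_r$ be the set of the first $r$ gaps in this order.

For a nonempty set $S$ of gaps, let $D(S)$ be $|S|$ plus the sum of the real exponents of those factors of $\Omega$ that involve a gap from $S$. The base of each factor is comparable with one plus the largest gap it involves. Hence, on a cell,
$$
1+|\lambda|\asymp2^{j_1},\qquad\sum_{\lambda\in\text{cell}}\Omega(\lambda)\asymp2^{\sum_rD(S_r)(j_r-j_{r+1})}. \tag{2.2.1}
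$$

Let $p$ and $q$ be the largest indices of a row gap and of a column gap in $S$, or $0$ if there is none. The gaps in $S$ cut the first $p$ rows into blocks of sizes $m_i$ and the first $q$ columns into blocks of sizes $n_j$. Thus $|S|=p+q-\sum(m_i-1)-\sum(n_j-1)$. The factors involving $S$ are:

- $p$ single rows and $q$ single columns;
- $p(k-p)+\binom p2-\sum\binom{m_i}2$ pairs of rows, and the analogous pairs of columns;
- $pl+qk-pq$ mixed pairs.

Since $E_{(p,q)}=p(s-p\theta)-q(s+q)/\theta+2pq$, adding the exponents gives
$$
D(S)=\operatorname{Re}E_{(p,q)}-\sum_i(m_i-1)(1+m_i\operatorname{Re}\theta)-\sum_j(n_j-1)(1+n_j\operatorname{Re}\theta^{-1}). \tag{2.2.2}
$$

**Lemma 2.2.1.** *Let $(k_0,l_0)\in Q$ and $u\in\mathbb R$. Fix the row gaps of index $>k_0$ and the column gaps of index $>l_0$. The sum of $\Omega(\lambda)(1+|\lambda|)^{-u}$ over the remaining gaps converges if and only if $u>\operatorname{Re}E_a+\delta_a$ for all nonzero $a\le(k_0,l_0)$.*

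*Proof.* By (2.2.1), for each ordering of the free gaps the sum is comparable with a product of geometric series in the variables $j_r-j_{r+1}$. So it converges if and only if $D(S)<u$ for every nonempty set $S$ of free gaps.

We have
$$
-(m_i-1)(1+m_i\operatorname{Re}\theta)\le(m_i-1)(-1-p\operatorname{Re}\theta)_+,
$$
and similarly for columns. Hence $D(S)\le\operatorname{Re}E_a+\delta_a$ for $a=(p,q)$. Equality is attained by taking either one block or singleton blocks, separately for rows and for columns. ∎

### 2.3. Proof of Theorem 0.1(ii)

The set $\mathcal A$ is the part of $S(k,l)$ where all $\alpha_i,\beta_j\ge1$. This restriction shifts the last gaps by one, which changes $\Omega$ by a bounded factor. On $\mathcal A$ we have $|\mathsf p(\mu,b_0)|\asymp1$. By (2.1.3), the nonzero terms of (0.1) are therefore $\asymp\Omega(\mu)(1+|\mu|)^{-\operatorname{Re}t}$ in absolute value.

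If a term is nonzero, the $\alpha_i$ with $i>k_0$ and the $\beta_j$ with $j>l_0$ are bounded. If all of these equal $1$, the term is nonzero, because no $\gamma_a$ vanishes. Lemma 2.2.1 with $u=\operatorname{Re}t$ now gives both implications. ∎

This already proves (0.1) in the absolutely convergent case. Indeed, Lemma 2.2.1 applied to every stratum, together with (1.2.2), gives $\sum|R_n|/n<\infty$. Since $R_n$ has a limit, that limit is $0$.

## §3. The four-parameter case

Here $\theta>0$. We compare the absolute values of the terms with a suitably chosen $z$-measure.

### 3.1. Sums over contents

Let $h:\Lambda\to\mathbb R$ be continuous and $O(c^{-2})$ at infinity. Put $\langle h\rangle=\int_{\mathbb R}h$ if $\theta$ is irrational, and $\langle h\rangle=N^{-1}\sum_{c\in\Lambda}h(c)$ if $\theta$ has denominator $N$.

**Lemma 3.1.1.** *The sum $\sum_{b\in\lambda}h(c(b))$ is bounded above, uniformly in $\lambda$, in each of the following cases:*

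(a) *$\langle h\rangle<0$;*

(b) *$\theta$ is rational, $\langle h\rangle=0$, and $h\ge0$ outside a finite set.*

*Proof.* (a) The function $\tilde h(x)=\sum_{q\in\mathbb Z}h(x+q)$ is continuous on $\Lambda/\mathbb Z$ and has average $\langle h\rangle$. The sum of $h$ over the whole $i$th row of the quadrant is $\tilde h(-(i-1)\theta)+O(1/i)$. By Weyl's equidistribution theorem, or by periodicity, the sum over the first $P$ whole rows is $P\langle h\rangle+o(P)$.

Given $\lambda$, let $P$ be the number of $i$ with $\lambda_i\ge i\theta$. For $i\le P$, the boxes of row $i$ outside $\lambda$ have contents at least $(P-i+1)\theta$. The boxes of $\lambda$ below row $P$ lie in columns $j<(P+1)\theta$, and in column $j$ their contents are at most $j-1-P\theta$. So the sum of $|h|$ over each of these two families is $O(\log(P+2))$.

Thus $\sum_{b\in\lambda}h=P\langle h\rangle+o(P)+O(1)$ uniformly in $\lambda$, which is bounded above.

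(b) The boxes of content $c\in\Lambda$ form a progression $b(c)+j(N,N\theta)$, $j\ge0$, and $b(0)=(1,1)$. Let $n(c)$ be the number of them in $\lambda$. Choose $j_c$ with $b(0)+j_c(N,N\theta)\ge b(c)$ coordinatewise. Then $n(0)-j_c\le n(c)\le n(0)$, and
$$
\sum_ch(c)n(c)=\sum_ch(c)(n(c)-n(0))\le\sum_{h(c)<0}|h(c)|\,j_c .\qquad∎
$$

### 3.2. The growth exponent

Let
$$
f(c)=\frac{\prod_{i=1}^{r+2}(c+z_i)}{\prod_{j=1}^r(c+w_j)},\qquad z_i,w_j\notin\Lambda .
$$
Define $X$, $\eta$, $\tau_*$ as in §0, with the sums and products extended over all the $z_i$ and $w_j$. Put $Z_n=\sum_{|\lambda|=n}|v_f(\lambda)|$.

**Proposition 3.2.1.** *We have $Z_n=O(n^{\tau_*-1+\varepsilon})$ for every $\varepsilon>0$. The series $\sum Z_nn^{-u}$ diverges for $u<\tau_*$, and also for $u=\tau_*$ if $\theta$ is rational.*

*Proof.* *Comparison.* For $y>y_0:=-\operatorname{dist}(X/2,\Lambda)^2$, the polynomial $\psi_y(c)=(c+X/2)^2+y$ is positive on $\Lambda$. By (1.2.1),
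$$
\sum_{|\lambda|=n}v_{\psi_y}(\lambda)=\frac{(t_y)_n}{n!}\asymp n^{t_y-1},\qquad t_y=\frac{X^2/4+y}\theta>0 .
$$
By the choice of $X$, the function $h_y=\log(|f|/\psi_y)$ is $O(c^{-2})$.

For irrational $\theta$, the formula $\int_{-R}^R\log|c+z|\,dc=2R\log R-2R+\pi|\operatorname{Im}z|+o(1)$ gives
$$
\langle h_y\rangle=\pi\Big(\sum_i|\operatorname{Im}z_i|-\sum_j|\operatorname{Im}w_j|-2\sqrt y\Big).
$$
For rational $\theta$, Euler's product for the sine gives
$$
\langle h_y\rangle=\frac1N\log\frac{\big|\prod_i\sin\pi Nz_i\big/\prod_j\sin\pi Nw_j\big|}{\sinh^2(\pi N\sqrt y)+\sin^2(\pi NX/2)} .
$$
In both cases $\langle h_y\rangle<0$ for $y>\eta$, and $\langle h_y\rangle>0$ for $y_0<y<\eta$.

Apply Lemma 3.1.1(a) to $\pm h_y$. We get $Z_n\le\operatorname{const}\cdot n^{t_y-1}$ for $y>\eta$, and $Z_n\ge\operatorname{const}\cdot n^{t_y-1}$ for $y_0<y<\eta$. This proves the upper bound. It also proves divergence for $u<\tau_*$ when $\eta>y_0$.

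*The case $\eta=y_0$.* This occurs only when $\theta$ is irrational and $\eta=0$. The function $|h_1|$ is summable over the first $p$ rows and $q$ columns, so $|v_f|\asymp v_{\psi_1}$ on $S(p,q)$. By (2.1.3) and Lemma 2.2.1, the series diverges for $u\le-c_a(X+c_a)/\theta$, where $a=(p,q)\ne0$ is arbitrary. The numbers $c_a$ are dense in $\mathbb R$, so it diverges for all $u<X^2/(4\theta)=\tau_*$.

*The endpoint.* Let $\theta$ be rational and put $\psi=\psi_\eta$. Let $\lambda^0=\varnothing,\lambda^1,\dots$ be the Markov chain that adds $b$ to $\mu$ with probability
$$
\frac{\mathsf p(\mu,b)\,\psi(c(b))}{\theta(\tau_*+|\mu|)} .
$$
By (1.1.2), $\lambda^n$ has the law $n!\,v_\psi/(\tau_*)_n$. Hence
$$
Z_nn^{-\tau_*}\asymp\frac1n\,\mathbb E\exp\sum_{b\in\lambda^n}h_\eta(c(b)). \tag{3.2.1}
$$

Put $\kappa(\mu)=|\mathcal K_\mu(\mathrm i)|$. Taking the imaginary part in (1.1.1) shows that
$$
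\kappa(\mu)\ge\operatorname{const}\cdot\sum_b\frac{\mathsf p(\mu,b)}{\psi(c(b))}.
$$
By Lemma 3.1.1(a), $\sum_{b\in\lambda}\psi^{-1}\le\operatorname{const}\cdot(1+\sum_{b\in\lambda}\psi^{-2})$. Take $\lambda=\lambda^n$ and compute the expectations step by step along the chain:
$$
\sum_{j<n}\frac1{\tau_*+j}\le\operatorname{const}\cdot\Big(1+\sum_{j<n}\frac{\mathbb E\,\kappa(\lambda^j)}{\tau_*+j}\Big).
$$
So the averages of $\mathbb E\,\kappa(\lambda^j)$ with weights $1/(\tau_*+j)$ stay away from zero. By Jensen's inequality,
$$
\sum_j\frac{\mathbb E\,[\kappa(\lambda^j)^m]}{\tau_*+j}=\infty\quad\text{for every }m\ge1. \tag{3.2.2}
$$

On the other hand, $\log\kappa(\mu)=\sum_{b\in\mu}h_*(c(b))$, where
$$
h_*(c)=\log\left|\frac{(c+\mathrm i)(c+\mathrm i+1-\theta)}{(c+\mathrm i+1)(c+\mathrm i-\theta)}\right|\sim\frac\theta{c^2}.
$$
The sine product gives $\langle h_*\rangle=0$. For large $m$, Lemma 3.1.1(b) applies to $mh_*-h_\eta$ and yields $\exp\sum_{b\in\mu}h_\eta\ge\operatorname{const}\cdot\kappa(\mu)^m$. Now (3.2.1) and (3.2.2) give divergence. ∎

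### 3.3. Proof of Theorem 0.2

Take $f$ as in (1.2.3). The upper bound of Proposition 3.2.1 remains valid if some $z_i$ lie in $\Lambda$. Indeed, moving them vertically off the real axis increases $|f|$ on $\Lambda$, and $\tau_*$ is continuous.

Let $\operatorname{Re}\tau>\tau_*$. Then $r_n=O(n^{\tau_*-\operatorname{Re}\tau+\varepsilon})$ tends to $0$. Since $|\mathcal K_\mu(w)|\le1/\operatorname{dist}(w,\Lambda)$, the series converges absolutely, and (1.2.3) gives (0.2).

For sharpness, apply Proposition 3.2.1 with $r=2$, $z_4=w+1-\theta$, $w_1=w+1$ and $w_2=w-\theta$. These parameters give the same $X$ and $\eta$. ∎

## §4. Gauss summation over a hook

### 4.1. A Selberg average

Put
$$
F_{kl}(z,z';\xi)=\sum_{\lambda\in H(k,l)}v(\lambda)\xi^{|\lambda|},\qquad
\Phi(z,z',d;w;\xi)=\sum_\lambda v(\lambda)\frac{(d)_\lambda}{(w)_\lambda}\xi^{|\lambda|}.
$$
By (2.1.3), the coefficients of $F_{kl}$ grow at most polynomially, locally uniformly in $(\theta,z,z')$. So $F_{kl}$ is holomorphic in all its variables for $|\xi|<1$.

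If $\theta>0$ is irrational and $d=k\theta-l$, then $(d)_\lambda\ne0$ exactly for $\lambda\in H(k,l)$. Hence the coefficients of $\Phi$ are regular at $w=d$, where they become those of $F_{kl}$.

We use the following formula of Kaneko [Ka]; see also [Fo, Chapters 12, 13]. Let $\theta,A,B>0$ and $N\ge1$. Consider the probability density on $[0,1]^N$ proportional to
$$
\prod_i\omega_i^{A-1}(1-\omega_i)^{B-1}\prod_{i<j}|\omega_i-\omega_j|^{2\theta}.
$$
The average of $\prod_i(1-\xi\omega_i)^{-d}$ equals $\Phi(z,z',d;w;\xi)$, where
$$
z=N\theta,\qquad z'=A+(N-1)\theta,\qquad w=A+B+2(N-1)\theta . \tag{4.1.1}
$$
These triples are Zariski dense in $\mathbb C^3$, even if we require $A,B>2$. So any rational relation among the coefficients of $\Phi$ that holds for them holds identically.

The substitution $\omega_i\mapsto1-\omega_i$ gives
$$
\Phi(z,z',d;w;\xi)=(1-\xi)^{-dz/\theta}\,\Phi\big(z,w-z',d;w;\xi/(\xi-1)\big).
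$$
Apply this twice, using the symmetry in $z,z'$, and specialize to $w=d=k\theta-l$. We obtain Euler's transformation
$$
F_{kl}(z,z';\xi)=(1-\xi)^{-E_{(k,l)}}F_{kl}(-z-c_{(k,l)},-z'-c_{(k,l)};\xi). \tag{4.1.2}
$$
It extends from irrational $\theta$ to all $\theta$, since the coefficients are rational in $\theta$.

### 4.2. A dominant exponent

**Lemma 4.2.1.** *Let $\theta>0$ and $z,z'\in\mathbb R$. Suppose that $E$ attains its maximum on $Q$ only at $a=(p,q)\ne0$. Then*
$$
\lim_{\xi\uparrow1}(1-\xi)^{E_a}F_{kl}(z,z';\xi)=\frac{I_a(s)\,F_{k-p,l-q}(z+c_a,z'+c_a;1)}{g_{pq}(-z-c_a)\,g_{pq}(-z'-c_a)},
$$
*where $I_a(s)$ is finite and depends only on $\theta$, $a$ and $s$.*

*Proof.* The exponents $E$ of the series on the right are $E_{a+a'}-E_a$, which are negative for $a'\ne0$. So that series converges absolutely by Lemma 2.2.1.

Write $\xi=\exp(-\varepsilon)$ with $0<\varepsilon<1$, and note that $E_a>E_0=0$. By (2.2.2), in every stratum $D(S)<E_a$, unless $S$ is the set $S_*$ of the first $p$ row gaps and the first $q$ column gaps. By (2.2.1), a cell contributes to $\varepsilon^{E_a}\sum\Omega(\lambda)\xi^{|\lambda|}$ at most
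$$
\operatorname{const}\cdot(\varepsilon2^{j_1})^{E_a}\exp(-\varepsilon2^{j_1})\;2^{-\sum_r(E_a-D(S_r))(j_r-j_{r+1})}.
$$
The sum of these bounds is bounded uniformly in $\varepsilon$. Moreover, we may keep only the cells on which $|\log(\varepsilon2^{j_1})|\le L$, and $j_r-j_{r+1}\le L$ whenever $S_r\ne S_*$. The error tends to $0$ as $L\to\infty$, uniformly in $\varepsilon$. For fixed $L$ and small $\varepsilon$, on the remaining cells the gaps in $S_*$ are of order $1/\varepsilon$ and the other gaps are bounded.

Let $\lambda^\circ$ be the part of $\lambda$ in the first $p$ rows and first $q$ columns, and let $\nu\in H(k-p,l-q)$ be the rest. Up to an arbitrarily small error, we may thus assume that $\nu$ lies in a large finite set, that $\lambda^\circ\in S(p,q)$, and that the gaps of $\lambda^\circ$, multiplied by $\varepsilon$, lie in a large compact subinterval of $(0,\infty)$.

Adding $\nu$ changes a bounded number of hooks of $\lambda^\circ$. Each of them has order $1/\varepsilon$ and changes by a bounded amount. Therefore
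$$
v(\lambda)=v(\lambda^\circ)\,v_{z+c_a,z'+c_a,\theta}(\nu)\,(1+o(1)).
$$

Let $\alpha,\beta$ now be the coordinates of $\lambda^\circ$ in $S(p,q)$. By (2.1.1), (2.1.2) and Stirling's formula,
$$
v(\lambda^\circ)=\big(\sigma(z)\sigma(z')+o(1)\big)V(\alpha,\beta).
$$
Here $V$ is a positive function, homogeneous of degree $E_a-p-q$, which depends only on $\theta,a,s$, and
$$
\sigma(z)=\frac{(z)_{p\times q}}{\prod_{i\le p}\Gamma(z+q-(i-1)\theta)\prod_{j\le q}\Gamma(p-(z+j-1)/\theta)}=\frac{(-1)^{pq}}{g_{pq}(-z-c_a)} .
$$
The sum over $\lambda^\circ$, multiplied by $\varepsilon^{E_a}$, is thus a Riemann sum for the integral of $V(\alpha,\beta)\exp(-|\alpha|-|\beta|)$. Let $\varepsilon\to0$ and then remove the truncations. The full integral $I_a(s)$ is finite by the uniform bound above. ∎

### 4.3. Proof of Theorem 0.3

Let first $z,z'$ be real. The exponents of the series on the right of (4.1.2) are $E_{(k,l)-a}-E_{(k,l)}$. They have a unique maximum, equal to $-E_{(k,l)}$, at $a=(k,l)$. Lemma 4.2.1, with $F_{00}=1$, gives
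$$
F_{kl}(z,z';1)=\frac I{g_{kl}(z)g_{kl}(z')},
$$
where $I$ depends on $z,z'$ only through $s$.

At the parameters $(0,s)$ the left side is $1$. Hence $I=g_{kl}(0)g_{kl}(s)$.

The hypothesis confines $\operatorname{Re}s$ to an open interval, and the series converges locally uniformly there. So the formula extends to complex $z,z'$. ∎

**Corollary 4.3.1.** *Let $\theta>0$ and $z,z'\in\mathbb R$. If $E$ attains its maximum on $Q$ only at $a$, then $(1-\xi)^{E_a}F_{kl}(z,z';\xi)\to C_a$ as $\xi\uparrow1$.*

*Proof.* For $a=0$ this is Theorem 0.3. Otherwise use Lemma 4.2.1. Theorem 0.3 evaluates the series there. The preceding proof, applied to $H(p,q)$, gives $I_a(s)=g_{pq}(0)g_{pq}(-s-2c_a)$. ∎

For irrational $\theta$ the numbers $c_a$ are distinct, so this corollary applies to any given $a$ when $s$ is close to $-2c_a$.

## §5. The remainder

Write $F(\xi)=F_{kl}(z,z';\xi)$, $m=(k+1)(l+1)$ and $\mathcal D=\xi(1-\xi)\,d/d\xi$.

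### 5.1. A differential equation

**Proposition 5.1.1.** *There are polynomials $\phi_r$ in $\xi,z,z',\theta,\theta^{-1}$ such that*
$$
\mathcal D^mF+\sum_{r<m}\phi_r(\xi)\,\mathcal D^rF=0. \tag{5.1.1}
$$

*Proof.* *A null vector.* Put $c=l-k\theta$ and $\Delta(e)=e(e+2-2\theta)/(4\theta)$. On $\mathbb C[\zeta_1,\zeta_2,\dots]$, with $\deg\zeta_n=n$ and $\partial_n=\partial/\partial\zeta_n$, define for $n\ge1$
$$
L_{-n}=\frac1{4\theta}\sum_{r=1}^{n-1}\zeta_r\zeta_{n-r}-\frac{c+(n-1)(\theta-1)}{2\theta}\zeta_n+\sum_{r\ge1}r\zeta_{r+n}\partial_r,
$$
$$
L_n=\theta\sum_{r=1}^{n-1}r(n-r)\partial_r\partial_{n-r}-n\big(c-(n+1)(\theta-1)\big)\partial_n+\sum_{r\ge1}(r+n)\zeta_r\partial_{r+n}.
$$
This is the standard Fock representation of the Virasoro algebra with central charge $13-6\theta-6/\theta$. The vector $1$ has highest weight
$$
\Delta(c)=\frac{(l+1-(k+1)\theta)^2-(1-\theta)^2}{4\theta}.
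$$

The Verma module with these parameters has a singular vector of degree $m$. It is produced by an operator $O=L_{-1}^m+\cdots$ whose other terms are products of fewer than $m$ operators $L_{-n}$, with coefficients in $\mathbb C[\theta,\theta^{-1}]$. This is due to Kac, Feigin and Fuchs; see [Kn, (5), (6)] and [AF]. Hence $O\cdot1$ is killed by every $L_n$ with $n\ge1$.

We claim that $O\cdot1=0$. Replace $\zeta_r$ by $\theta\zeta_r$ and let $\theta\to\infty$. Then $L_n$ tends to
$$
n(k+n+1)\partial_n+\sum_r(r+n)\zeta_r\partial_{r+n}.
$$
If a polynomial of degree $m$ is killed by all these operators, its component with the fewest factors $\zeta_r$ is killed by all $\partial_n$. So the polynomial is zero. The common kernel of the $L_n$ in degree $m$ is therefore zero for large $\theta$. Since $O\cdot1$ is a Laurent polynomial in $\theta$, it vanishes identically.

*Integration.* Let $\theta>0$ and $A,B>2$. Attach to positive variables $\omega_0,\dots,\omega_{N+1}$ the numbers $e_0=B-1$, $e_1=\dots=e_N=2\theta$ and $e_{N+1}=A-1$. Put
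$$
W=\prod_j\omega_j^{ce_j/(2\theta)}\prod_{i<j}|\omega_i-\omega_j|^{e_ie_j/(2\theta)},\qquad\zeta_n=\sum_je_j\omega_j^{-n}.
$$
Using $(x^{1-n}-y^{1-n})/(x-y)=-\sum_{r=1}^{n-1}x^{-r}y^{r-n}$, direct differentiation gives, for any polynomial $f(\zeta)$,
$$
(L_{-n}f)\,W=\sum_{j=0}^{N+1}\Big((n-1)\Delta(e_j)\omega_j^{-n}-\omega_j^{1-n}\frac\partial{\partial\omega_j}\Big)(fW).
$$

Let $\Psi_f$ be the integral of $fW$ over $\omega_1,\dots,\omega_N\in[\omega_0,\omega_{N+1}]$. Since $\Delta(2\theta)=1$, the terms with $1\le j\le N$ are total derivatives. They integrate to zero, because $W$ is absolutely continuous in each variable and vanishes at the endpoints. This vanishing also lets us take the derivatives in $\omega_0$ and $\omega_{N+1}$ outside the integral. Thus
$$
\Psi_{L_{-n}f}=\mathcal L_n\Psi_f,
$$
where $\mathcal L_n$ is the sum of the terms $j=0$ and $j=N+1$.

Put $\xi=1-\omega_0/\omega_{N+1}$. The operator $\mathcal L_n$ sends $\omega_0^\kappa\psi(\xi)$ to
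$$
\omega_0^{\kappa-n}\Big(\frac{1-(1-\xi)^n}\xi\,\mathcal D-\kappa+(n-1)\big(\Delta(e_0)+(1-\xi)^n\Delta(e_{N+1})\big)\Big)\psi .
$$
The coefficient of $\mathcal D$ is a polynomial, equal to $1$ when $n=1$.

The substitution $\omega_i\mapsto\omega_{N+1}(1-\xi\omega_i)$ and Kaneko's formula give
$$
\Psi_1=\operatorname{const}\cdot\omega_0^\kappa\,\xi^{\kappa_0}(1-\xi)^{\kappa_1}\,\Phi(z,z',-c;w;\xi),
$$
with parameters (4.1.1) and with $\kappa,\kappa_0,\kappa_1$ polynomial in $N,A,B,\theta^{\pm1}$. Conjugation by $\xi^{\kappa_0}(1-\xi)^{\kappa_1}$ adds a polynomial to $\mathcal D$.

So $\Psi_{O\cdot1}=0$ is an equation of the form (5.1.1) for $\Phi$, with coefficients polynomial also in $w$. By 4.1 it holds identically in $z,z',w$. Set $w=-c$ for irrational $\theta$, and extend to all $\theta$ by rationality. ∎

### 5.2. The Mellin transform

Put
$$
J(u)=\int_0^1F(\xi)(1-\xi)^{u-1}d\xi,\qquad\chi(u)=u^m+\sum_{r<m}\phi_r(1)u^r .
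$$
Locally in $(\theta,z,z')$, the function $J$ is jointly holomorphic for large $\operatorname{Re}u$.

Under this transform, multiplication by $1-\xi$ shifts $u$ by $1$, and $\mathcal D$ sends $J(u)$ to $uJ(u)-(u+1)J(u+1)$. So (5.1.1) becomes a finite recurrence
$$
\chi(u)J(u)=\sum_{j\ge1}\chi_j(u)J(u+j), \tag{5.2.1}
$$
with $\chi_j$ polynomial in $u,z,z',\theta^{\pm1}$.

Take $\theta>0$ irrational and real $z,z'\notin\mathbb Z+\mathbb Z\theta$ with $s$ close to $-2c_a$. Then $C_a\ne0$. By Corollary 4.3.1, $J$ is holomorphic for $\operatorname{Re}u>E_a$ and unbounded as $u\downarrow E_a$. So (5.2.1) forces $\chi(E_a)=0$. This is a polynomial relation, so it holds identically. The $m$ polynomials $E_a$ are distinct, and therefore
$$
\chi(u)=\prod_{a\in Q}(u-E_a). \tag{5.2.2}
$$

Put $\Xi(u)=J(u)/\prod_a\Gamma(u-E_a)$. Then (5.2.1) reads
$$
\Xi(u)=\sum_{j\ge1}\chi_j(u)\,\Xi(u+j)\prod_a(u+1-E_a)_{j-1}.
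$$
Hence $\Xi$ extends to all $u\in\mathbb C$ and is jointly holomorphic in $(u,\theta,z,z')$. Since $E_0=0$, we have
$$
Z(u):=\frac{J(u)}{\Gamma(u)}=\Xi(u)\prod_{a\ne0}\Gamma(u-E_a). \tag{5.2.3}
$$

By (5.1.1), $F$ continues to $\mathbb C\setminus[1,\infty)$ and has a regular singularity at $1$. So the asymptotics of its Taylor coefficients can be read term by term from its expansion at $1$ [FS, Chapter VI].

A term $(1-\xi)^{-\rho}\log^j\frac1{1-\xi}$ contributes the polar part $j!\,(u-\rho)^{-j-1}$ to $J$. Its $n$th Taylor coefficient is the residue of this polar part times $(u)_n/n!$. By (1.2.2), for all values of the parameters we obtain the asymptotic expansion
$$
R_n\sim\Gamma(t)\sum_\rho\operatorname*{Res}_{u=\rho}Z(u)\frac{\Gamma(n+u)}{\Gamma(n+t)} . \tag{5.2.4}
$$

The leading contribution of a pole $\rho$ of order $r$ is $n^{\rho-t}$ times a polynomial in $\log n$ of degree $r-1$. A nontrivial finite linear combination of the sequences $n^{\mathrm iy}\log^jn$, with $y$ real, does not tend to $0$. So the contributions of the rightmost poles cannot cancel.

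### 5.3. Proof of Theorem 0.1(i)

Suppose that $R_n$ tends to a nonzero limit. By (5.2.4), $Z$ has a pole at $t$ and no other pole in $\operatorname{Re}u\ge\operatorname{Re}t$. Since $t\ne0,-1,\dots$, the function $J$ has a pole at $t$ and none at $t+1,t+2,\dots$.

Then (5.2.1) gives $\chi(t)=0$. But $\chi(t)=\prod_a\gamma_a\ne0$ by (5.2.2), a contradiction. ∎

### 5.4. Proof of Theorem 0.4

(i) The set $U$ is the complement of a proper analytic set, so it is connected and dense. On $U$, equation (5.1.1) has a Frobenius basis $(1-\xi)^{-E_a}(1+O(1-\xi))$, $a\in Q$, depending holomorphically on the parameters. The coordinates of $F$ in this basis are therefore holomorphic on $U$.

By Corollary 4.3.1, the $a$th coordinate equals $C_a$ on a nonempty open subset of $U\cap\mathbb R^3$. Hence it equals $C_a$ on all of $U$. Termwise passage to Taylor coefficients and (1.2.2) give (i).

(ii) By (5.2.3), the poles of $Z$ satisfy $\operatorname{Re}u\le\operatorname{Re}t-\gamma_*$. On the boundary line they can occur only at the points $t-\gamma$, with order at most $r$. With (5.2.4), this gives the stated form of $R_n$ and $\deg P_\gamma\le r-1$.

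Fix $a\in M$. The coefficient of $(u-E_a)^{-r}$ in $\Gamma(t)Z(u)$ is
$$
\Gamma(t)\,\Xi(E_a)\prod_{a'\in M\setminus\{a\}}\Gamma(1+E_a-E_{a'})\prod_{a'\notin M\cup\{0\}}\Gamma(E_a-E_{a'}).
$$
With $M$ held fixed, this expression is continuous in the parameters near the given point. On $U$ it equals $K_a\prod_{a'\in M\setminus\{a\}}(E_a-E_{a'})$, because there $\operatorname{Res}_{u=E_a}J=C_a$. This proves (0.3). It remains to show that the limit is nonzero.

First, $M$ is a chain in $Q$. Suppose it contained $(p,q)$ and $(p',q')$ with $p>p'$ and $q<q'$. Then the content of $(p,q')\ne0$ would lie strictly between their contents. This is impossible, because $\operatorname{Re}\gamma_a$ is a strictly convex function of $c_a$.

Next, the four denominator factors of $C_a$ are finite and nonzero, since $z,z'\notin\mathbb Z+\mathbb Z\theta$. The numerator of $C_a$ is a product of factors $f_{a'}$, one for each $a'\ne a$ comparable with $a$. With $d=E_a-E_{a'}$, they are
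$$
f_{a'}=\begin{cases}\Gamma(i\theta)\,\Gamma(d/i),&a'=a\pm(i,0),\\ \Gamma(j/\theta)\,\Gamma(d/j),&a'=a\pm(0,j),\\ 1/(\theta d),&\text{otherwise.}\end{cases}
$$
For $a'\ne0$ we have $\operatorname{Re}d\ge0$ at the given point. So $f_{a'}$ has a finite nonzero limit if $a'\notin M$, and $d\,f_{a'}$ has one if $a'\in M$. Every $a'\in M\setminus\{a\}$ occurs, because $M$ is a chain.

The remaining factor $f_0/\Gamma(E_a)$ has a finite nonzero limit if $E_a$ is not a negative integer. It is also finite and nonzero if $a$ is $(1,0)$ or $(0,1)$.

Suppose then that $E_a$ is a negative integer, so that $\operatorname{Re}E_{a'}\le-1$ for all $a'\ne0$. Assume first that $k,l\ge1$. Applied to $E_{(1,0)}=s-\theta$ and $E_{(0,1)}=-(s+1)/\theta$, this bound forces both real parts to equal $-1$. Then $E_{(1,1)}=E_{(1,0)}+E_{(0,1)}+2$ has real part $0$, a contradiction.

If $l=0$, then $\operatorname{Re}s<\theta$, so $\operatorname{Re}E_{(p,0)}=p(\operatorname{Re}s-p\theta)$ decreases in $p$ and $a=(1,0)$. If $k=0$, then likewise $a=(0,1)$. So the limit (0.3) is nonzero in all cases.

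Finally, if $\gamma_*\le0$, then $R_n$ does not tend to $0$, and the series diverges by Theorem 0.1(i). If $\gamma_*>0$, it converges absolutely by Theorem 0.1(ii). ∎
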